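\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\R}{\mathcal{R}}

\begin{document}
\setcounter{section}{-1}

\centerline{{\bf THE CATEGORY OF MODELS OF A THEORY IS THE}}
\centerline{{\bf PLUS CONSTRUCTION OF A GROUP OF AUTOMORPHISMS}}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.}
\footnote{{\em Key words or phrases:} Lascar group, category of models,
acyclic groups, generic automorphisms}
For every complete theory, the classifying space of the category of models
is the plus construction of a group of automorphisms of the monster model.
For a class of theories which contains Ivanov's $\aleph_0$-categorical
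non-G-compact example, one can take the group of all automorphisms.

\bigskip

\section{Introduction}

Lascar introduced the Galois group of a theory, and G-compactness, in order
to recover an $\aleph_0$-categorical theory from its category of models
\cite{lascar}.
Theories which are not G-compact appeared in \cite{clpz}, and Ivanov
\cite{ivanov} found an $\aleph_0$-categorical one.
So even in that case the Lascar group need not be a compact Hausdorff group.
Its link with the category of models survives: Campion, Cousins and Ye
\cite{ccy} proved that it is always the fundamental group of the classifying
space of this category.
We show that this is the degree one part of a theorem which holds in all
degrees and for all theories.
\bigskip

Let $T$ be a complete theory with infinite models.
Fix an uncountable cardinal $\kappa>|T|$ with $\kappa^{<\kappa}=\kappa$ and a
saturated model $\C$ of cardinality $\kappa$.
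{\em Small} means of cardinality less than $\kappa$.
For $G\le Aut(\C)$ and $A\subseteq\C$, the pointwise stabilizer of $A$ in $G$
is written $G_A$.
The groups $Aut(\C/N)$, for small $N\prec\C$, generate the group $Aut_L(\C)$
of Lascar strong automorphisms, and $Gal_L(T)=Aut(\C)/Aut_L(\C)$.
When a group $\Lambda$ acts on a model $M$, we denote by $(M,\Lambda)$ the
expansion of $M$ by a function symbol for each element of $\Lambda$.

The objects of the category $Mod(T)$ are the small elementary submodels of
$\C$, and its morphisms are all elementary embeddings between them.
It is equivalent to the category of all small models of $T$.
Its classifying space is $|Mod(T)|$.
For every $G\le Aut(\C)$ there is a natural map $BG\to|Mod(T)|$, described
in Section 2.

In homological statements all groups are discrete, and the coefficients are
$\Z$ unless we say otherwise.
A group is {\em acyclic} if it has the homology of a point.
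A map $X\to Y$ of connected spaces is {\em acyclic} if it induces
isomorphisms in homology for all local coefficient systems on $Y$.
In this case $\pi_1X\to\pi_1Y$ is onto, its kernel is perfect, and $Y$ is
Quillen's plus construction of $X$ with respect to the kernel \cite{hh}.

\begin{thm}\label{main}
For every $T$ there is a group $G\le Aut(\C)$ with the following properties.

(1) Up to conjugacy in $Aut(\C)$, the small subgroups of $G$ are exactly the
small groups $\Lambda\le Aut(\C)$ for which $(\C,\Lambda)$ is saturated.

(2) The group $G_N$ is acyclic for every small $N\prec\C$.

(3) The map $BG\to|Mod(T)|$ is acyclic.

\noindent
Moreover, for $G_L=G\cap Aut_L(\C)$, the space $|Mod(T)|$ is the plus
construction of $BG$ with respect to $G_L$, and
$$
\pi_1|Mod(T)|\cong G/G_L\cong Gal_L(T),\qquad \pi_2|Mod(T)|\cong H_2(G_L).
$$
\end{thm}

The following consequences do not mention $G$.
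The second says that the category of models detects exactly those homology
classes of a group action which survive in all elementary extensions.

\begin{cor}\label{actions}
(1) The map $H_*(Aut(\C))\to H_*(|Mod(T)|)$ is a split surjection.

(2) Let a small group $\Lambda$ act on a small model $M$ of $T$, and let
$\alpha\in H_p(\Lambda)$.
Then $\alpha$ vanishes in $H_p(|Mod(T)|)$ if and only if it vanishes in
$H_p(Aut(M'))$ for some elementary extension $(M',\Lambda)$ of $(M,\Lambda)$.
\end{cor}

Say that $T$ has {\em equivariant amalgamation} if the following holds for
every small model $N$ and every countable group $\Gamma$: the small
elementary extensions of $N$, with an action of $\Gamma$ fixing $N$
pointwise, have the amalgamation property for equivariant elementary
embeddings over $N$.

\begin{thm}\label{full}
If $T$ has equivariant amalgamation, then Theorem \ref{main}, except for
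(1), holds with $G=Aut(\C)$.
In particular $H_*(Aut(\C))\cong H_*(|Mod(T)|)$.
\end{thm}

This applies to free homogeneous structures, to dense linear and circular
orders, and to Ivanov's example.
We do not know whether the hypothesis of Theorem \ref{full} can be dropped.
The spaces $|Mod(T)|$ computed in \cite{ccy} are aspherical, and that paper
asks which homotopy types occur.
For each $n\ge2$ we obtain an $\aleph_0$-categorical theory with
$\pi_n|Mod(T)|\cong\Z/2$.

Our theorems are modelled on the Mather--Thurston theorem \cite{thurston},
and particularly on Segal's comparison of the diffeomorphism group of
$\mathbb{R}^n$ with the monoid of self-embeddings \cite{segal}.
For pure sets and vector spaces, acyclicity of the automorphism group is due
to de la Harpe and McDuff \cite{hm}.
Those proofs rest on commuting subgroups with disjoint supports, which an
arbitrary theory does not provide.
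We use instead tuples of generic automorphisms, the tool by which the small
index property was proved in \cite{hhls} and \cite{ls} (see also \cite{kr}).
Complexes of tuples in general position are familiar in group homology, for
example from \cite{suslin}.
The additional idea here is to let a group act on generic tuples from both
sides, and to run one induction for a whole class of groups closed under
taking centralizers of such tuples.

Section 1 presents this argument in its easiest setting, that of countable
free homogeneous structures.
Theorem \ref{main} is proved in Section 2 and Theorem \ref{full} in
Section 3.

\section{Generic tuples}

All our vanishing theorems come from one lemma about groups.
From now on $p\ge1$ and $V=\{0,\dots,p\}$.

\begin{lem}\label{key}
Let $\Lambda\le H\le G$ be groups and let $x_v\in G$, $v\in V$, normalize $H$.
Assume that

(a) for every $(\lambda_v)\in\Lambda^V$ there is $a\in H$ with
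$ax_va^{-1}=x_v\lambda_v$ for all $v\in V$;

(b) for every nonempty $\sigma\subseteq V$, the centralizer $Z_\sigma$ in $H$
of $\{x_u^{-1}x_v:u,v\in\sigma\}$ satisfies $H_i(Z_\sigma)=0$ for $0<i<p$.

\noindent
Then the map $H_p(\Lambda)\to H_p(G)$ is zero.
\end{lem}

{\em Proof.}
Let $H\times H$ act on $V\times G$ by $(a,b)\cdot(v,x)=(v,bxa^{-1})$.
Let $Y$ be the simplicial complex whose simplices are the translates of the
sets $\{(v,x_v):v\in\sigma\}$ for nonempty $\sigma\subseteq V$.
There is one orbit of simplices for each $\sigma$.
The stabilizer of $\{(v,x_v):v\in\sigma\}$ fixes it pointwise and equals
$\{(a,x_uax_u^{-1}):a\in Z_\sigma\}$, where $u$ is any element of $\sigma$.
Thus the spectral sequence of equivariant homology (\cite{brown}, VII.7)
has the form
$$
E^1_{s,t}=\bigoplus_{|\sigma|=s+1}H_t(Z_\sigma)\ \Longrightarrow\
H^{H\times H}_{s+t}(Y).
$$
The row $t=0$ is the chain complex of the simplex on $V$, so $E^2_{p,0}=0$.
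The rows $0<t<p$ vanish by (b).
Hence $H_p^{H\times H}(Y)$ is generated by the images of the $p$-th homology
groups of the vertex stabilizers.

The two projections $H\times H\to H\le G$ give two maps
$$
\varphi_1,\varphi_2:H_p^{H\times H}(Y)\to H_p(H\times H)\to H_p(G).
$$
On the stabilizer of $(v,x_v)$ the projections differ by conjugation by
$x_v\in G$, which acts trivially on $H_p(G)$.
Therefore $\varphi_1=\varphi_2$.

Let $J$ be the join of the discrete sets $\{v\}\times\Lambda$, $v\in V$, with
the action $\mu\cdot(v,\lambda)=(v,\lambda\mu^{-1})$ of $\Lambda$.
By (a), the rule $(v,\lambda)\mapsto(v,x_v\lambda)$ defines a simplicial map
$J\to Y$.
It is equivariant along the homomorphism $\mu\mapsto(\mu,1)$.
As $J$ is $(p-1)$-connected, any $\alpha\in H_p(\Lambda)$ lifts to
$H_p^\Lambda(J)$.
Let $\beta$ be the image of a lift in $H_p^{H\times H}(Y)$.
Then $\varphi_1(\beta)$ is the image of $\alpha$ in $H_p(G)$, while
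$\varphi_2(\beta)=0$.
$\square$

\bigskip

Every homology class of a group comes from a finitely generated subgroup.
So to prove $H_p(G)=0$ it suffices to apply the lemma to each countable
$\Lambda\le G$.
We write $F_r$ for the free group of rank $r$.

In the next proof we use a theorem of Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il
\cite{ehn}: a free amalgamation class of finite structures, in a language
whose function symbols are unary, has EPPA.
This means that each member $A$ has an extension $B$ in the class such that
all isomorphisms between substructures of $A$ extend to automorphisms of $B$.

\begin{thm}\label{free}
Let $M$ be the Fra\"{\i}ss\'e limit of a free amalgamation class $K$ in a
finite relational language.
Then $Aut(M)$ is acyclic.
\end{thm}

{\em Proof.}
For a finitely generated group $\Gamma$, let $K_\Gamma$ be the class of
members of $K$ equipped with an action of $\Gamma$ by automorphisms.
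With unary function symbols for the generators, $K_\Gamma$ is a free
amalgamation class.
Let $U_\Gamma$ be its Fra\"{\i}ss\'e limit and put $A_\Gamma=Aut(U_\Gamma)$,
so that $A_1=Aut(M)$.
Call $\bar y\in A_\Gamma^r$ {\em generic} if
$(U_\Gamma,\bar y)\cong U_{\Gamma\times F_r}$.

The generic tuples are comeagre in $A_\Gamma^r$.
Indeed, let $D\subseteq U_\Gamma$ be finite.
By EPPA and homogeneity, every nonempty open subset of $A_\Gamma^r$ contains
the set of all extensions of some tuple $\bar b$ of automorphisms of a finite
substructure $B\supseteq D$.
So comeagrely many tuples have only finite orbits.
Next fix a tuple $\bar d$ of automorphisms of a finite substructure $D$ and
an extension $(D',\bar d')$ of $(D,\bar d)$ in $K_{\Gamma\times F_r}$.
If $\bar b$ extends $\bar d$, we can amalgamate $(B,\bar b)$ with
$(D',\bar d')$ over $D$ and embed the amalgam in $U_\Gamma$ over $B$.
Thus each of the countably many instances of the extension property holds on
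a dense open set.

We now show $H_p(A_\Gamma)=0$ for all $\Gamma$ by induction on $p$.
Let $\Lambda\le A_\Gamma$ be countable.
Consider the following maps defined on $A_\Gamma^V$:
\begin{equation}\label{words}
\bar x\mapsto(x_v\lambda_v)_{v\in V},\qquad\qquad
\bar x\mapsto(x_u^{-1}x_v)_{v\in\sigma\setminus\{u\}},
\end{equation}
where $(\lambda_v)\in\Lambda^V$, $\emptyset\ne\sigma\subseteq V$ and
$u=\min\sigma$.
There are countably many of them, and each is a homeomorphism followed by a
projection.
By the Baire category theorem there is $\bar x$ all of whose images are
generic.
Generic tuples of the same length are conjugate, which gives condition (a)
of Lemma \ref{key} for $H=G=A_\Gamma$.
The group $Z_\sigma$ is isomorphic to $A_{\Gamma\times F_{|\sigma|-1}}$, so
(b) holds by induction.
$\square$

\bigskip

For $n\ge2$ let $M_n$ be the countable universal homogeneous $(n+1)$-uniform
hypergraph in which every set of $n+2$ vertices contains an even number of
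edges.
Thus $M_2$ is the universal two-graph.

\begin{cor}\label{even}
$H_*(Aut(M_n))\cong H_*(K(\Z/2,n))$.
\end{cor}

{\em Proof.}
The link of a vertex of $M_n$ is the random $n$-uniform hypergraph, and it
determines all edges.
It follows that the pointwise stabilizer of a nonempty finite set is the
automorphism group of a free homogeneous structure on the complement of the
set.
By Theorem \ref{free} it is acyclic.

The nonempty tuples of distinct vertices form a semi-simplicial set $Y$.
It has the homology of a point, since a finite part of it can be coned off by
a new vertex.
By the equivariant spectral sequence, $Aut(M_n)$ has the homology of
$Y/Aut(M_n)$.
An orbit of $(m+1)$-tuples is the same thing as an $n$-cocycle on the
$m$-simplex with values in $\Z/2$, and the face maps are restrictions.
These are the simplices and face maps of the standard simplicial model of
$K(\Z/2,n)$.
$\square$

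\section{The main theorem}

In a general theory the actions of a group need not amalgamate, so the
structures $U_\Gamma$ are not available.
We replace them by saturated models of complete theories, and we work with a
family of relations in which all such models can be found.
The next lemma is a version of resplendency \cite{bs}.

Given a family $\R$ of relations on $\C$, call a structure with universe
$\C$ {\em admissible} if its language is small and its relations and the
graphs of its functions lie in $\R$.
Constants may name any elements.

\begin{lem}\label{resp}
There is a family $\R$ such that $\C$ is admissible and the following holds.
If $\M$ is admissible and $\Sigma$ is a theory in a small language, consistent
with $Th(\M)$, then $\M$ has an admissible expansion which satisfies $\Sigma$.
\end{lem}

{\em Proof.}
We build a continuous chain of small structures $\mathfrak{A}_\alpha$,
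$\alpha<\kappa$, in increasing small languages.
Here $\mathfrak{A}_0\models T$, and each structure is an elementary
substructure of the corresponding reducts of the later ones.
A task consists of a structure $\M$, obtained from some $\mathfrak{A}_\beta$
by choosing relations, functions and constants, and a small theory $\Sigma$
consistent with $Th(\M)$.
Up to renaming of symbols there are $\kappa$ tasks, so each can be treated at
some stage $\alpha\ge\beta$.
At that stage we make the additional symbols of $\Sigma$ new.
By Robinson's consistency theorem $\Sigma$ is consistent with the elementary
diagram of $\mathfrak{A}_\alpha$, and we let $\mathfrak{A}_{\alpha+1}$ be a
small model of both.

Since $\kappa$ is regular, the basic relations and functions of the union
form a family with the required property.
Applying this property to new constants, we see that the reduct of the union
to the language of $T$ is saturated of cardinality $\kappa$.
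So we may identify it with $\C$.
$\square$

\bigskip

Fix such an $\R$.
It has three further properties.
\begin{quote}
(i) A relation definable in an admissible structure lies in $\R$.

(ii) Every admissible structure is saturated.

(iii) Elementarily equivalent admissible structures are isomorphic by a
bijection whose graph lies in $\R$.
\end{quote}
For (i) and (ii), add a new relation symbol with its definition, or a new
constant with its type.
In (iii) the two structures are isomorphic by (ii).
Hence the statement that a new function is an isomorphism between them is
consistent with the theory of the structure which combines the two.

For an admissible $\M$ let $G(\M)$ be the set of automorphisms of $\M$ whose
graphs lie in $\R$.
By (i) it is a group.
The group of Theorem \ref{main} will be $G(\C)$.

We also need Robinson's infinitely generic structures \cite{robinson}.
Here is the part of his theorem which we use, with a proof.

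\begin{lem}\label{rob}
Let $\Sigma$ be an $\forall\exists$-theory in a small language.
There is a class $\mathcal{G}$ of small models of $\Sigma$, closed under
isomorphism, such that every small model of $\Sigma$ embeds in a member of
$\mathcal{G}$, and every embedding between members of $\mathcal{G}$ is
elementary.
\end{lem}

{\em Proof.}
Let $\mathcal{G}_0$ consist of all small models of $\Sigma$.
Suppose that $\mathcal{G}_n$ is cofinal in $\mathcal{G}_0$, is closed under
unions of small chains, and that embeddings between its members preserve
$\Sigma_n$- and $\Pi_n$-formulas.
Then these embeddings preserve $\Sigma_{n+1}$-formulas.
Let $\mathcal{G}_{n+1}$ consist of those $A\in\mathcal{G}_n$ which satisfy
every $\Sigma_{n+1}$-sentence with parameters in $A$ that is true in some
extension of $A$ in $\mathcal{G}_n$.
The usual chain construction of existentially closed models shows that
$\mathcal{G}_{n+1}$ is cofinal.
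It is closed under unions of small chains, and embeddings between its
members also preserve $\Pi_{n+1}$-formulas.
Put $\mathcal{G}=\bigcap_n\mathcal{G}_n$.
This class is cofinal, because it contains the union of any chain
$A_0\subseteq A_1\subseteq\cdots$ with $A_n\in\mathcal{G}_n$.
$\square$

\bigskip

We can now prove the main step.

\begin{prop}\label{acyclic}
If $\M$ is admissible and $N\prec\M$ is small, then $G(\M)_N$ is acyclic.
\end{prop}

{\em Proof.}
We show $H_p(G(\M)_N)=0$ by induction on $p$, for all $\M$ and $N$ at once.
Add constants for $N$ and, using (i), relation symbols for all formulas.
Now $G(\M)_N=G(\M)$, and $Th(\M)$ is an $\forall\exists$-theory with
quantifier elimination.
Let $\Lambda\le G(\M)$ be countable.
Let $\Sigma$ be $Th(\M)$ together with axioms saying that new functions
$x_v$, $v\in V$, are automorphisms.
Take $\mathcal{G}$ from Lemma \ref{rob} and choose
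$(S,(s_v)_{v\in V})\in\mathcal{G}$.

We may assume that $S\prec\M$ and that $\Lambda$ fixes $S$ pointwise.
Indeed, each finite part of the diagram of $S$ can be satisfied in $N$, that
is, by elements fixed by $\Lambda$, and $(\M,\Lambda)$ is saturated by (ii).

Enumerate $\Lambda^V$ as $\lambda^0,\lambda^1,\dots$, with every element
occurring infinitely often.
We construct a chain $S=M_0\subseteq M_1\subseteq\cdots$ of small
$\Lambda$-invariant elementary submodels of $\M$, with compatible
automorphisms $x_v$ of each $M_k$.
On $M_0$ put $x_v=s_v$.
Given $M_k$, extend the model $(M_k,(x_v\lambda^k_v)_{v\in V})$ of $\Sigma$
to some $(M'_k,(y_v)_{v\in V})\in\mathcal{G}$.
By saturation we may assume $M'_k\prec\M$.
Extend each $y_v$ to an automorphism $\tilde y_v$ of $\M$, not necessarily in
$\R$, and put $\tilde x_v=\tilde y_v(\lambda^k_v)^{-1}$.
Since $M_k$ is $\Lambda$-invariant, $\tilde x_v$ extends $x_v$.
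Let $M_{k+1}$ be a small elementary substructure of
$(\M,\Lambda,(\tilde x_v)_{v\in V})$ containing $M'_k$, and let $x_v$ be the
restriction of $\tilde x_v$ to it.

Put $M=\bigcup_kM_k$.
Then $(M,\Lambda)\prec(\M,\Lambda)$.
Fix $\lambda\in\Lambda^V$.
The structure $(M,(x_v\lambda_v)_{v\in V})$ is the union of the chain of
members of $\mathcal{G}$ chosen at the steps $k$ with $\lambda^k=\lambda$.
All of them extend $(S,(s_v)_{v\in V})$, since $\Lambda$ fixes $S$ pointwise.
By Lemma \ref{rob} and the elementary chain theorem,
$$
(S,(s_v)_{v\in V})\prec(M,(x_v\lambda_v)_{v\in V}).
$$

Apply Lemma \ref{resp} to $(\M,\Lambda)$ with constants for $S$, and to the
theory of $(M,\Lambda,(x_v)_{v\in V})$ with the same constants.
We obtain elements of $G(\M)$, which we again call $x_v$, such that
\begin{equation}\label{elem}
(S,(s_v)_{v\in V})\prec(\M,(x_v\lambda_v)_{v\in V})
\quad\mbox{for all }\lambda\in\Lambda^V.
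\end{equation}

Let $H=G(\M)_S$.
Then $\Lambda\le H$, and each $x_v$ normalizes $H$ because $x_v(S)=S$.
By (\ref{elem}) the admissible structures $(\M,(x_v)_{v\in V})$ and
$(\M,(x_v\lambda_v)_{v\in V})$ are elementarily equivalent over $S$.
By (iii) some $a\in H$ is an isomorphism between them.
This is condition (a) of Lemma \ref{key}.
The group $Z_\sigma$ in condition (b) is $G(\M_\sigma)_S$, where
$\M_\sigma=(\M,(x_u^{-1}x_v)_{u,v\in\sigma})$.
This structure is admissible, and $S\prec\M_\sigma$ by (\ref{elem}).
So (b) holds by induction, and $H_p(\Lambda)\to H_p(G(\M))$ is zero.
$\square$

\bigskip

It remains to pass from stabilizers to the category of models.
When a group $G$ acts on a poset $P$, let $P_G$ be the category whose objects
are the elements of $P$ and whose morphisms $a\to b$ are the $g\in G$ with
$ga\le b$.
By \cite{thomason}, $|P_G|$ is homotopy equivalent to the Borel construction
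$EG\times_G|P|$.

Let $P$ be the poset of small elementary submodels of $\C$ and let
$G\le Aut(\C)$.
Since $P$ is directed, $|P|$ is contractible and $|P_G|\simeq BG$.
Restriction of automorphisms is a functor $\rho:P_G\to Mod(T)$.
It defines our map $BG\to|Mod(T)|$, naturally in $G$.
On a subgroup which leaves some $N\in P$ invariant, this map is given by the
action on $N$.

\begin{lem}\label{compare}
Suppose that, for each small $N\prec\C$, the group $G\le Aut(\C)$ is
transitive on the elementary embeddings of $N$ in $\C$, and $G_N$ is acyclic.
Then $BG\to|Mod(T)|$ is acyclic, and the last sentence of
Theorem \ref{main} holds for $G$.
\end{lem}

{\em Proof.}
Fix $N$.
Let $Q$ be the set of pairs $(e,N')$, where $N'\in P$ and $e:N\to N'$ is
elementary.
Put $(e,N')\le(e',N'')$ if $N'\subseteq N''$ and $e=e'$ as maps to $\C$.
The comma category $N\backslash\rho$ is $Q_G$.
The components of $Q$ are directed, and they correspond to the elementary
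embeddings of $N$ in $\C$.
Hence $|N\backslash\rho|\simeq BG_N$, which has the homology of a point.

The proof of Theorem A in \cite{quillen} identifies $|\rho|$ with the
projection onto $|Mod(T)|$ of the homotopy colimit of the spaces
$|N\backslash\rho|$.
A local system on $|Mod(T)|$ becomes constant on each of these spaces.
So the spectral sequence of the homotopy colimit shows that $|\rho|$ is
acyclic.

In particular $G\to\pi_1|Mod(T)|$ is onto.
We identify its kernel, recovering the theorem of \cite{ccy}.
This homomorphism extends to $Aut(\C)$, and the extension kills each
$Aut(\C/N)$, which acts trivially on the object $N$.
Thus it induces a surjection $Gal_L(T)\to\pi_1|Mod(T)|$.
On the other hand, a morphism $N\to N'$ extends to an automorphism of $\C$,
uniquely modulo $Aut(\C/N)$.
This gives a functor $Mod(T)\to Gal_L(T)$, and so a left inverse of that
surjection.
Hence $\pi_1|Mod(T)|\cong Gal_L(T)$, and the kernel on $G$ is $G_L$.
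Finally, the map from $BG_L$ to the universal cover of $|Mod(T)|$ is a
homology isomorphism, and the Hurewicz theorem gives
$\pi_2|Mod(T)|\cong H_2(G_L)$.
$\square$

\bigskip

{\em Proof of Theorem \ref{main}.}
Let $G=G(\C)$.
If $\Lambda\le G$ is small, then $(\C,\Lambda)$ is saturated by (ii).
Conversely, let $(\C,\Lambda)$ be saturated with $\Lambda$ small.
By Lemma \ref{resp} it is elementarily equivalent to an admissible expansion
of $\C$.
The two are isomorphic, and an isomorphism conjugates $\Lambda$ into $G$.
This proves (1).
Part (2) is Proposition \ref{acyclic}.
By (iii), $G$ is transitive on the embeddings of each small model, so
Lemma \ref{compare} gives the rest.
$\square$

\bigskip

{\em Proof of Corollary \ref{actions}.}
For (1), the isomorphism $H_*(G)\to H_*(|Mod(T)|)$ factors through
$H_*(Aut(\C))$.

For (2), Lemma \ref{resp} gives a homomorphism $\Lambda\to G$ for which
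$(\C,\Lambda)$ is an elementary extension of a copy of $(M,\Lambda)$.
If $\alpha$ vanishes in $H_p(|Mod(T)|)$, then it vanishes in $H_p(G)$, and so
in $H_p(Aut(\C))$.
Conversely, suppose that $\alpha$ vanishes in $H_p(Aut(M'))$.
Then it vanishes in $H_p(\Lambda')$ for a small $\Lambda'\le Aut(M')$
containing the image of $\Lambda$.
Choose a small $\Lambda'$-invariant $M''$ with $M\prec M''\prec M'$.
The inclusion $M\to M''$ is a natural transformation between two functors
from $\Lambda$ to the category of small models.
So the corresponding maps $B\Lambda\to|Mod(T)|$ are homotopic, and the second
factors through $B\Lambda'$.
$\square$

\section{The group of all automorphisms}

Let $A\subseteq\C$ be small and let $\Gamma$ be a countable group.
A {\em $\Gamma$-model over $A$} is a model of $Th(\C,a)_{a\in A}$ with an
action of $\Gamma$ by automorphisms.
Embeddings of $\Gamma$-models are the equivariant maps which are elementary
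in the language without the action.

\begin{prop}\label{wild}
Suppose that, for every countable $\Gamma$, the small $\Gamma$-models over
$A$ have the joint embedding and amalgamation properties.
Then $Aut(\C/A)$ is acyclic.
\end{prop}

{\em Proof.}
Call a $\Gamma$-model $U$ of cardinality at most $\kappa$ {\em generic} if
every small extension of a small $\Gamma$-submodel $M$ of $U$ embeds in $U$
over $M$.
By the Fra\"{\i}ss\'e--J\'onsson construction there is a generic
$\Gamma$-model $U_\Gamma$.
It is unique up to isomorphism, and isomorphisms between its small
$\Gamma$-submodels extend to automorphisms.
Let $A_\Gamma$ be its automorphism group, so that $A_1\cong Aut(\C/A)$.

We follow the induction in Theorem \ref{free}.
Let $\Lambda\le A_\Gamma$ be countable.
It suffices to find $\bar x\in A_\Gamma^V$ such that, for each of the maps
$w$ in (\ref{words}), the structure $(U_\Gamma,w(\bar x))$ is a generic
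$\Gamma\times F_r$-model, where $r$ is the length of $w(\bar x)$.
Then Lemma \ref{key} applies exactly as before.

We build a continuous chain $M_\alpha$, $\alpha<\kappa$, of small
$\Lambda$-invariant $\Gamma$-submodels with union $U_\Gamma$, together with
compatible automorphisms $x_v$ of them.
Start with any such $M_0$ and $x_v=1$.
A task consists of a map $w$, an ordinal $\beta$ and a small extension of the
$\Gamma\times F_r$-model $(M_\beta,w(\bar x))$.
Up to isomorphism there are $\kappa$ tasks, and we treat each at some stage
$\alpha\ge\beta$.

At that stage amalgamate the given extension with $(M_\alpha,w(\bar x))$ over
$M_\beta$, obtaining $(M',\bar y)$.
Embed the $\Gamma$-model $M'$ in $U_\Gamma$ over $M_\alpha$ and extend
$\bar y$ to a tuple $\tilde y$ from $A_\Gamma$.
There are extensions $\tilde x_v\in A_\Gamma$ of the $x_v$ with
$w(\tilde x)=\tilde y$.
For a map of the first kind put $\tilde x_v=\tilde y_v\lambda_v^{-1}$.
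For a map of the second kind extend $x_u$, and each $x_v$ with
$v\notin\sigma$, arbitrarily, and put $\tilde x_v=\tilde x_u\tilde y_v$ for
$v\in\sigma\setminus\{u\}$.
Let $M_{\alpha+1}$ be a small $\Gamma$-submodel which contains $M'$ and the
$\alpha$-th element of $U_\Gamma$ and is invariant under $\Lambda$ and the
$\tilde x_v$.
Restrict the $\tilde x_v$ to it.

In the end every small $\Gamma\times F_r$-submodel of $(U_\Gamma,w(\bar x))$
lies in some $M_\beta$.
Any small extension of it amalgamates with $M_\beta$, and the amalgam was
embedded when the corresponding task was treated.
So $(U_\Gamma,w(\bar x))$ is generic.
$\square$

\bigskip

{\em Proof of Theorem \ref{full}.}
A small model $N$, with the trivial action, embeds in every $\Gamma$-model
over $N$.
So amalgamation implies joint embedding, and $Aut(\C/N)$ is acyclic by
Proposition \ref{wild}.
Now apply Lemma \ref{compare}.
$\square$

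\bigskip

We verify the hypothesis in the promised examples.
Each theory has quantifier elimination.
So it is enough to amalgamate the two $\Gamma$-models as structures and then
to enlarge the amalgam equivariantly to a model.
The enlargements are instances of Kat\v{e}tov's construction (see \cite{km}).

{\em Free homogeneous structures.}
The group acts on the free amalgam $B$.
For each finite $D\subseteq B$ and each one-point extension of $D$ in the age,
add a new point which realizes the extension and is in no other relation.
The group permutes the new points.
After $\omega$ repetitions we have a model.
This works over any base, including the empty one.

{\em Dense orders.}
Amalgamate linear orders $L_1$ and $L_2$ over $L_0$ as follows.
For $a\in L_1\setminus L_0$ and $b\in L_2\setminus L_0$ put $a<b$, unless
$b<c<a$ for some $c\in L_0$.
This order $L$ is invariant, and it embeds equivariantly in the lexicographic
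product $L\times\mathbb{Q}$.
A circular order is first cut at a point of the fixed model $N$.
It becomes a linear order with a least element, and we use
$L\times\mathbb{Q}_{\ge0}$.

{\em Ivanov's example.}
We use the many-sorted form outlined in the introduction of \cite{ivanov}.
There are sorts $X$ and $S_n$, $n\ge3$.
Each $S_n$ is a dense circular order with an automorphism $r_n$ of order $n$
such that $s,r_ns,\dots,r_n^{n-1}s$ are always in cyclic order.
A function $f_n$ maps the $n$-element subsets of $X$ to $S_n$.
The remaining axioms say that, for finite $D\subseteq X$, every assignment of
values to the sets $B\cup\{x\}$ with $B\subseteq D$ and $|B|\ge2$ is realized
by some $x\notin D$.
Back-and-forth gives completeness and quantifier elimination.
The sorts $S_n$ are interpretable in the $\aleph_0$-categorical structure
induced on $X$, so the two forms have the same automorphism groups and
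equivalent categories of models.

Choose points $o_n\in S_n$ in the fixed model $N$.
The sort $S_n$ consists of $n$ copies of the linear order $[o_n,r_no_n)$, on
which $\Gamma$ acts.
Amalgamate these orders and make them dense as above.
Amalgamate the sorts $X$ as sets, and give $f_n$ the value $o_n$ wherever it
is not yet defined.
Then add a new point of $X$ for each finite $D$ and each assignment of values
over $D$, again putting $f_n=o_n$ on all remaining sets.
All of this is equivariant, since $\Gamma$ fixes the $o_n$.
Repeating the last step $\omega$ times gives a model.

\bigskip

We close with two remarks.
First, the higher homotopy groups do occur.
Let $T=Th(M_n)$, with $M_n$ as in Corollary \ref{even}.
Over a nonempty finite set $A$ this is the theory of a free homogeneous
structure on the complement of $A$.
Hence $T$ has equivariant amalgamation, and $Aut(\C/A)$ is acyclic by
Proposition \ref{wild}.
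The proof of Corollary \ref{even} and Theorem \ref{full} now give
$$
H_*(|Mod(T)|)\cong H_*(Aut(\C))\cong H_*(K(\Z/2,n)).
$$
The group $Aut(\C)$ is $2$-transitive, so it is generated by point
stabilizers.
These lie in $Aut_L(\C)$, because the random hypergraph has trivial Lascar
group.
So $|Mod(T)|$ is simply connected.
By the Hurewicz theorem it is $(n-1)$-connected and
$\pi_n|Mod(T)|\cong\Z/2$.

Second, Corollary \ref{actions} gives for every theory a decomposition
$$
H_*(Aut(\C))\cong H_*(|Mod(T)|)\oplus W,
$$
where each class of $W$ dies after passing to an elementary extension of an
action which carries it.
Theorem \ref{full} says that $W=0$ under equivariant amalgamation.
We have not proved this in general.
For example, for algebraically closed fields of characteristic $0$,
Theorem \ref{main} shows that $G$ has the homology of the abstract group
$Gal(\overline{\mathbb{Q}}/\mathbb{Q})$, but we do not know whether the same
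is true of $Aut(\C)$.

\end{document}
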